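# Duality for arithmetic Dijkgraaf-Witten theory over arbitrary number rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichler showed that Naidu's duality data give equivalent arithmetic Dijkgraaf-Witten theories if the number field is totally imaginary, contains the $n$-th roots of unity, and has $n$ inverted. We remove all three hypotheses. With finite flat group schemes as gauge groups, duality holds over every non-empty open subscheme of every ring of integers. We also show that constant groups cannot achieve this: for them the invertibility hypothesis is sharp, and the invariants of full rings of integers determine a finite $p$-group up to isomorphism.

## Contents

1. Introduction
2. Groupoids
3. Flat cohomology (3.1 Field theory, 3.2 Duality)
4. Constant gauge groups (4.1 Boundaries, 4.2 Class field towers, 4.3 Examples)

## 1. Introduction

Fix a number field $F$ and a non-empty open subscheme $X\subseteq\operatorname{spec}\mathcal O_F$. Let $S$ be the set of places outside $X$, including the infinite ones. We regard

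$$Y=\bigsqcup_{v\in S}Y_v,\qquad Y_v=\operatorname{spec}F_v,$$

as the boundary of $X$. Arithmetic Dijkgraaf-Witten theory [2, 3] starts from a finite group $G$ and a cocycle $\omega\in Z^3(G,\mathbb Z/n)$. It produces a Hilbert space $\mathcal Z^\omega(Y)$ and a vector $\mathcal Z^\omega(X)$ in it. For the full ring of integers of a totally imaginary field, this vector is a number.

Naidu [4] determined when two pairs $(G,\omega)$ and $(\hat G,\hat\omega)$ give equivalent theories in topology. Eichler proved that such pairs are also equivalent in arithmetic, provided that $F$ is totally imaginary, $\mu_n\subseteq F$, and $n$ is invertible on $X$ [1, Theorem 4.9]. For the full ring of integers he needs further cohomological conditions [1, Theorem 4.5], and he gives counterexamples without them. In [1, Remark 4.8] he suggests passing to the fppf topology. We carry this out and then ask how much survives for constant groups.

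Our duality data consist of:

- a finite flat group scheme $K$ over $X$, acting on a finite flat commutative group scheme $A$ with Cartier dual $A^D$;
- extensions $G$ of $K$ by $A$ and $\hat G$ of $K$ by $A^D$, with cocycles $\gamma$ and $\hat\gamma$;
- a cochain $e$ with values in $\mathbb G_m$ such that $de=\gamma\cup\hat\gamma$.

As in [1], they define cocycles $\omega=e+a\cup\hat\gamma$ on $BG$ and $\hat\omega=e+\gamma\cup\hat a$ on $B\hat G$. Write $\delta(G)$ for the $\#G$-th root of the absolute norm of the discriminant of $G/X$. It equals $1$ if $G$ is étale.

**Theorem.** For every $F$, every $X$, and all duality data over $X$, there are unitary isomorphisms $\Theta_v:\mathcal Z^\omega(Y_v)\xrightarrow{\sim}\mathcal Z^{\hat\omega}(Y_v)$, depending only on the data over $F_v$, whose tensor product $\Theta$ satisfies

$$\Theta\big(\delta(G)^{-1/2}\,\mathcal Z^\omega(X)\big)=\delta(\hat G)^{-1/2}\,\mathcal Z^{\hat\omega}(X).$$

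This is theorem 3.7. It contains [1, Theorem 4.9]. It also repairs the counterexamples of [1], where the constant module $\hat A=\hom(A,\mathbb Z/n)$ has to be replaced by $A^D$. By theorem 4.2, this replacement is necessary for every constant datum and every field to which [1] applies.

**Theorem.** Consider constant duality data as in [1], over a totally imaginary field containing $\mu_n$. If $\#A$ is invertible on $X$, then $\Theta(\mathcal Z^\omega(X))=\mathcal Z^{\hat\omega}(X)$. Otherwise these two vectors are not even proportional once enough primes not dividing $\#A$ have been removed from $X$.

For $p$-groups, theorem 4.3 excludes every duality between different constant groups over the full rings of integers, whether or not it comes from duality data.

**Theorem.** Let $p$ be a prime, let $G$ and $G'$ be non-isomorphic finite $p$-groups, and let $\omega$ and $\omega'$ be $3$-cocycles on them with values in $\mathbb Z/n$. Then $\mathcal Z^\omega(\operatorname{spec}\mathcal O_F)\ne\mathcal Z^{\omega'}(\operatorname{spec}\mathcal O_F)$ for infinitely many totally imaginary fields $F\supseteq\mu_n$.

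We do not decide whether these invariants also determine the cocycle, or whether the last theorem extends to all finite groups.

In section 4.3 we settle the numerical observation on the dihedral group in [1, Remark 4.15]. It is true for all the quadratic fields considered there and false for $\mathbb Q(\sqrt{-5})$.

The kernel $a\cup\hat a$ of $\Theta$ and the use of Fourier analysis on the fibers over $BK$ are taken from [1]. Real places were treated in arithmetic Chern-Simons theory by Lee and Park [5]. Abelian path integrals in flat cohomology appear in Carlson and Kim [6]; see also [7]. For $K$ trivial, the first theorem is a form of the Poisson summation in Galois cohomology of O'Dorney [8] and Alberts and O'Dorney [9].

The last theorem adapts the method by which Ozaki [10] and Hajir, Maire and Ramakrishna [11] realize $p$-groups as class tower groups. They start from a field of class number prime to $p$. We must work over $\mathbb Q(\mu_n)$, whose $p$-class tower may be infinite, so we prove a relative version at finite depth. The final counting argument is a variant of one by Lovász [12].

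## 2. Groupoids

The groupoids in this section have finitely many isomorphism classes and finite automorphism groups. For a function $f$ on isomorphism classes, put

$$\int_{\mathcal F}f=\sum_{[x]}\frac{f(x)}{\#\operatorname{aut}(x)}.$$

A Hermitian bundle $\mathcal L$ over $\mathcal F$ is a functor to finite-dimensional Hilbert spaces and unitary maps. Its space of sections $H^0(\mathcal F,\mathcal L)$ carries the product $\int_{\mathcal F}\langle s,s'\rangle$.

For a functor $p:\mathcal F\to\mathcal H$, the fiber $\mathcal F(h)$ is the groupoid of pairs $(x,g:p(x)\to h)$. If $\mathcal M$ is a bundle over $\mathcal H$, the pushforward of a section $s$ of $p^*\mathcal M$ is

$$p_*s(h)=\int_{(x,g)\in\mathcal F(h)}g\,s(x).$$

**Lemma 2.1.** One has $\int_{\mathcal F}f=\int_{h\in\mathcal H}\int_{\mathcal F(h)}f$. The map $p_*$ is adjoint to $p^*$. Moreover $H^0(\mathcal F,\mathcal L)$ is isometric to the space of sections of the bundle $h\mapsto H^0(\mathcal F(h),\mathcal L)$.

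*Proof.* If $p(x)\simeq h$, there are $\#\operatorname{aut}(h)$ choices of $g$, and $\operatorname{aut}(x)$ acts on them. So $x$ has total weight $\#\operatorname{aut}(h)/\#\operatorname{aut}(x)$ in $\mathcal F(h)$. This proves the formula, and adjointness follows. A section over $\mathcal F$ is the same as a compatible family of sections over the fibers, and the formula identifies the norms. $\square$

## 3. Flat cohomology

Cohomology is taken on the big fppf site, and $\mathbb G_m$ is written additively. Put $h^i=\#H^i$.

For an abelian sheaf on a scheme or an algebraic stack $\mathcal B$, let $C^\bullet$ be its cosimplicial Godement resolution [13, XVII.4.2]. A pairing of sheaves induces a cup product on these complexes that satisfies the Leibniz rule. For a scheme $U$ and a map $\sigma:U\to\mathcal B$, the sections over $(U,\sigma)$ form a complex $C^\bullet(U,\sigma^*M)$ computing $H^\bullet(U,\sigma^*M)$. It is functorial in $(U,\sigma)$, compatibly with cup products.

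Define the relative complex by

$$C^i(X,Y;M)=C^i(X,M)\oplus C^{i-1}(Y,M),\qquad d(\alpha,\beta)=(d\alpha,\alpha_{|Y}-d\beta).$$

Its products are $\lambda\cup(\alpha,\beta)=(\lambda\cup\alpha,(-1)^{\deg\lambda}\lambda\cup\beta)$ and $(\alpha,\beta)\cup\lambda=(\alpha\cup\lambda,\beta\cup\lambda)$. We often omit restriction to $Y$ from the notation. Tate cohomology at a real place agrees with ordinary cohomology in positive degrees. Hence $H^i(X,Y;M)$ is the compactly supported cohomology of [14] for $i\ge2$.

Let $\|\cdot\|_v$ be the absolute values normalized by the product formula, and put $\|\cdot\|_Y=\prod_{v\in S}\|\cdot\|_v$. For a finite flat group scheme $M$ over $X$, put

$$\delta_v(M)=(\mathcal O_v:\operatorname{disc}M)^{1/\#M},\qquad\delta(M)=\prod_{v\in X}\delta_v(M).$$

We use the following known results.

**Theorem 3.1.** Let $M$ be a finite flat commutative group scheme over $X$.

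1. (Tate [15, I.2.3, I.2.8, I.2.13]) For every place $v$, the pairing of $H^1(F_v,M)$ with $H^1(F_v,M^D)$ is perfect, and $H^2(F_v,M)$ injects into the dual of $H^0(F_v,M^D)$. Moreover
$$h^0(F_v,M)\,h^0(F_v,M^D)=\|\#M\|_v\,h^1(F_v,M).$$

2. (Mazur and Roberts [16], see [15, III.1]) For $v\in X$, the groups $H^1(\mathcal O_v,M)$ and $H^1(\mathcal O_v,M^D)$ inject into the cohomology of $F_v$ and are exact annihilators of each other. Moreover $h^1(\mathcal O_v,M)=\delta_v(M)\,h^0(F_v,M)$.

3. ([17, §4]) The group $H^1(X,M)$ consists of the classes in $H^1(F,M)$ that lie in $H^1(\mathcal O_v,M)$ for all $v\in X$.

4. (Greenberg and Wiles [18, 8.7.9]) For subgroups $L_v\subseteq H^1(F_v,M)$, almost all equal to the unramified subgroup, the Selmer groups satisfy
$$\frac{\#H^1_L(F,M)}{\#H^1_{L^\perp}(F,M^D)}=\frac{h^0(F,M)}{h^0(F,M^D)}\prod_v\frac{\#L_v}{h^0(F_v,M)}.$$

5. (Artin, Mazur and Milne [14, Theorem 1.1]) There is an isomorphism $\operatorname{tr}:H^3(X,Y;\mathbb G_m)\to\mathbb Q/\mathbb Z$ with $\operatorname{tr}(0,\beta)=\sum_v\operatorname{inv}_v\beta_v$. The cup product of $H^1(X,M)$ and $H^2(X,Y;M^D)$, in either order, is a perfect pairing of finite groups.

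**Lemma 3.2.** One has $\delta(M)\delta(M^D)=\|\#M\|_Y$ and

$$\|\#M\|_Y^{1/2}\,\frac{h^1(X,M)}{h^0(X,M)\,h^1(X,Y;M^D)}=\sqrt{\frac{\delta(M)}{\delta(M^D)}}.$$

*Proof.* Parts 1 and 2 of theorem 3.1 give $\delta_v(M)\delta_v(M^D)=\|\#M\|_v^{-1}$ for $v\in X$. The first claim follows from the product formula.

Let $N$ be the kernel of $H^1(X,M^D)\to H^1(Y,M^D)$. Since $Y$ is non-empty, the sequence

$$0\to H^0(X,M^D)\to H^0(Y,M^D)\to H^1(X,Y;M^D)\to N\to0$$

is exact. Take $L_v=H^1(\mathcal O_v,M)$ for $v\in X$ and $L_v=H^1(F_v,M)$ for $v\in S$. By parts 2, 3 and 4,

$$\frac{h^1(X,M)}{\#N}=\frac{h^0(X,M)}{h^0(X,M^D)}\,\delta(M)\,\frac{h^1(Y,M)}{h^0(Y,M)}.$$

So the fraction on the left of the second claim equals

$$\delta(M)\,\frac{h^1(Y,M)}{h^0(Y,M)\,h^0(Y,M^D)}=\frac{\delta(M)}{\|\#M\|_Y}.$$

Now apply the first claim. $\square$

### 3.1. Field theory

Let $G$ be a finite flat group scheme over $X$, not necessarily commutative. Write $\mathcal F^G_U=BG(U)$ for the groupoid of $G$-torsors over $U$.

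**Lemma 3.3.** The restriction $\mathcal F_X^G\to\mathcal F^G_{\operatorname{spec}F}$ is fully faithful. The groupoids $\mathcal F^G_X$ and $\mathcal F_Y^G$ are finite in the sense of section 2.

*Proof.* The scheme of isomorphisms between two torsors is finite over the normal scheme $X$, so its $F$-points extend uniquely. After inverting $\#G$, torsors are étale covers of bounded degree, and Hermite-Minkowski applies. Each $F_v$ has finitely many extensions of bounded degree. $\square$

A $3$-cocycle on $BG$ is a map of higher stacks $\omega:BG\to K(\mathbb G_m,3)$. To describe one concretely, take a resolution of $\mathbb G_m$ on $BG$ whose sections over every scheme compute cohomology. Then assign:

- to every torsor $\rho$, a $3$-cocycle $\omega(\rho)$;
- to every morphism $g:\rho\to\rho'$, a $2$-cochain $h(g)$ with $\omega(\rho')=\omega(\rho)+dh(g)$.

Require $h$ to be additive under composition, and both assignments to commute with pullback. By the Dold-Kan correspondence, this defines a $3$-cocycle on $BG$. Every class in $H^3(BG,\mathbb G_m)$ arises this way: take a global Godement cocycle and $h=0$. The definitions below only involve null-homotopies of pullbacks of $\omega$, so they do not depend on the resolution.

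Put $\exp_X=\exp(2\pi i\operatorname{tr})$ and $\exp_Y=\exp(2\pi i\sum_v\operatorname{inv}_v)$.

**Definition 3.4.** For $\rho\in\mathcal F^G_Y$, let $\mathcal T(\rho)$ be the set of $2$-cochains $c$ with $dc=\omega(\rho)$, modulo coboundaries. It is a torsor under $H^2(Y,\mathbb G_m)$, because $H^3(F_v,\mathbb G_m)=0$ for every place. Let $\mathcal L(\rho)$ be the Hermitian line spanned by unit vectors $[c]$ subject to

$$[c+\beta]=\exp_Y(\beta)\,[c].$$

A morphism $g$ acts by $[c]\mapsto[c+h(g)]$. The state space is

$$\mathcal Z^\omega(Y)=H^0(\mathcal F^G_Y,\mathcal L)=\bigotimes_{v\in S}\mathcal Z^\omega(Y_v).$$

**Definition 3.5.** For $\tau\in\mathcal F_X^G$, choose $c\in\mathcal T(\tau_{|Y})$ and put

$$\mathcal S(\tau)=\exp_X(\omega(\tau),c)^{-1}\,[c]\in\mathcal L(\tau_{|Y}).$$

The path integral $\mathcal Z^\omega(X)\in\mathcal Z^\omega(Y)$ is the pushforward of $\mathcal S$ along $\mathcal F^G_X\to\mathcal F^G_Y$.

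The normalization of the trace makes $\mathcal S(\tau)$ independent of $c$. A morphism $g$ changes the pair $(\omega(\tau),c)$ by $d(h(g),0)$, so $\mathcal S$ is a section.

At a complex place, $\mathcal T$ is a point, and we identify $\mathcal Z^\omega(Y_v)$ with $\mathbb C$ by $s\mapsto s(1)/\#G$. If $\omega(\tau)=dz$, then $\mathcal S(\tau)=[z_{|Y}]$. So these definitions specialize to those of [1, §3.1]. If $F$ is totally imaginary and $X=\operatorname{spec}\mathcal O_F$, then

$$\mathcal Z^\omega(X)=\int_{\tau\in\mathcal F^G_X}\exp\big(2\pi i\operatorname{inv}_X\omega(\tau)\big),\qquad\operatorname{inv}_X=-\operatorname{tr}.$$

The opposite sign convention for $\operatorname{inv}_X$ conjugates all these numbers.

### 3.2. Duality

Let $K$ be a finite flat group scheme over $X$ acting on a finite flat commutative group scheme $A$. Then $A$ and $A^D$ are sheaves on $BK$. An extension $G$ of $K$ by $A$ inducing the given action yields an $A$-gerbe $BG\to BK$. Represent it by a cocycle $\gamma\in Z^2(BK,A)$. This identifies the fiber of $BG$ over $\sigma\in BK(U)$ with the following groupoid $P_\sigma(U)$:

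- Objects are cochains $a\in C^1(U,\sigma^*A)$ with $da=-\gamma$.
- Morphisms $a\to a-dm$ are cochains $m\in C^0(U,\sigma^*A)$.

Here and below, pullback along $\sigma$ is suppressed on cochains. In the same way, an extension $\hat G$ of $K$ by $A^D$ gives a cocycle $\hat\gamma$ and groupoids $\hat P_\sigma(U)$.

**Definition 3.6.** Duality data consist of $K,A,G,\hat G,\gamma,\hat\gamma$ as above and a cochain $e\in C^3(BK,\mathbb G_m)$ with $de=\gamma\cup\hat\gamma$. The associated $3$-cocycles are

$$\omega(\sigma,a)=e+a\cup\hat\gamma,\quad h(m)=-m\cup\hat\gamma,$$
$$\hat\omega(\sigma,\hat a)=e+\gamma\cup\hat a,\quad\hat h(\hat m)=-\gamma\cup\hat m.$$

Isomorphisms of $\sigma$ act by transport of cochains.

The conditions of section 3.1 follow from the Leibniz rule. In invariant terms, $\omega$ is the difference of the two null-homotopies $e$ and $-a\cup\hat\gamma$ of $\gamma\cup\hat\gamma$, and similarly for $\hat\omega$. So the choice of cochain model plays no role. Objects attached to $\hat\omega$ will carry a hat.

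**Theorem 3.7.** Let $F$ be any number field, $X\subseteq\operatorname{spec}\mathcal O_F$ any non-empty open subscheme, and consider duality data over $X$. There are unitary isomorphisms $\Theta_v:\mathcal Z^\omega(Y_v)\to\mathcal Z^{\hat\omega}(Y_v)$, depending only on the data over $F_v$, such that $\Theta=\bigotimes_v\Theta_v$ satisfies

$$\Theta(\mathcal Z^\omega(X))=\sqrt{\frac{\delta(A)}{\delta(A^D)}}\;\mathcal Z^{\hat\omega}(X)=\sqrt{\frac{\delta(G)}{\delta(\hat G)}}\;\mathcal Z^{\hat\omega}(X).$$

*Proof.* Since $G\to K$ is an $A$-torsor, transitivity of discriminants gives $\delta(G)=\delta(A)\delta(K)$. Likewise $\delta(\hat G)=\delta(A^D)\delta(K)$. So the two factors agree. Denote them by $C$.

For $\kappa\in\mathcal F^K_Y$, put $\mathcal V_\kappa=H^0(P_\kappa(Y),\mathcal L)$. By lemma 2.1, $\mathcal Z^\omega(Y)$ is the space of sections of $\kappa\mapsto\mathcal V_\kappa$. Lemmas 3.8 and 3.9 below construct unitary isomorphisms $\Theta:\mathcal V_\kappa\to\hat{\mathcal V}_\kappa$. They are natural in $\kappa$ and are tensor products over the places of $S$. This defines $\Theta$ and the $\Theta_v$.

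For $\sigma\in\mathcal F_X^K$, let $z_\sigma\in\mathcal V_{\sigma|Y}$ be the pushforward of $\mathcal S$ along $P_\sigma(X)\to P_\sigma(Y)$. By lemma 2.1, every $f\in\mathcal Z^\omega(Y)$ satisfies

$$\langle\mathcal Z^\omega(X),f\rangle=\int_{\sigma\in\mathcal F^K_X}\langle z_\sigma,f_{\sigma|Y}\rangle,$$

and the same holds for $\hat\omega$. Lemma 3.10 shows that $\Theta z_\sigma=C\hat z_\sigma$. Since $\Theta$ is unitary,

$$\langle\Theta\mathcal Z^\omega(X),\Theta f\rangle=C\,\langle\mathcal Z^{\hat\omega}(X),\Theta f\rangle$$

for all $f$, which proves the theorem. $\square$

**Lemma 3.8.** For $b\in P_\kappa(Y)$ and $\hat b\in\hat P_\kappa(Y)$, the formula

$$\theta_{b,\hat b}[c]=[c-b\cup\hat b]$$

defines a unitary map $\mathcal L(b)\to\hat{\mathcal L}(\hat b)$, natural in $b$, $\hat b$ and $\kappa$. For $a\in P_\sigma(X)$ and $\hat a\in\hat P_\sigma(X)$, one has $\theta_{a,\hat a}\mathcal S(a)=\hat{\mathcal S}(\hat a)$.

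*Proof.* The map is well-defined because

$$d(b\cup\hat b)=-\gamma\cup\hat b+b\cup\hat\gamma=\omega(b)-\hat\omega(\hat b).$$

Naturality in $\kappa$ is functoriality of the cup product. Naturality in $b$ and $\hat b$ follows from

$$dm\cup\hat b-m\cup\hat\gamma=d(m\cup\hat b),\qquad b\cup d\hat m+\gamma\cup\hat m=-d(b\cup\hat m).$$

The last claim follows from $(\omega(a),c)-(\hat\omega(\hat a),c-a\cup\hat a)=d(a\cup\hat a,0)$. $\square$

Define $\Theta:\mathcal V_\kappa\to\hat{\mathcal V}_\kappa$ by

$$\Theta f(\hat b)=\|\#A\|_Y^{1/2}\int_{b\in P_\kappa(Y)}\theta_{b,\hat b}f(b).$$

Its adjoint $\Theta^*$ is given by the corresponding integral over $\hat P_\kappa(Y)$ with kernel $\theta^{-1}_{b,\hat b}$. At a complex place, $\Theta_v$ is the identity of $\mathbb C$.

**Lemma 3.9.** The map $\Theta:\mathcal V_\kappa\to\hat{\mathcal V}_\kappa$ is a unitary isomorphism.

*Proof.* Put $M=\kappa^*A$. Suppose that $[\gamma]\neq0$ in $H^2(Y,M)$. Then $P_\kappa(Y)$ is empty, so $\mathcal V_\kappa=0$. The automorphism group $H^0(Y,M^D)$ of any $\hat b$ acts on $\hat{\mathcal L}(\hat b)$ by $\hat m\mapsto\exp_Y(-\gamma\cup\hat m)$. This character is non-trivial by theorem 3.1(1), so $\hat{\mathcal V}_\kappa=0$ too. The case $[\hat\gamma]\ne0$ is symmetric.

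Otherwise choose objects $b_0,\hat b_0$ and a unit vector $u_0\in\mathcal L(b_0)$. By lemma 3.8,

$$u(b)=\theta_{b,\hat b_0}^{-1}\theta_{b_0,\hat b_0}u_0,\qquad\hat u(\hat b)=\theta_{b_0,\hat b}u_0$$

are sections of length one. They identify $\mathcal V_\kappa$ with the functions on $H^1(Y,M)$, with norm $\|f\|^2=\sum|f|^2/h^0(Y,M)$, and similarly for $\hat{\mathcal V}_\kappa$. Expanding the definitions gives

$$\theta_{b,\hat b}\,u(b)=\exp_Y\big(-(b-b_0)\cup(\hat b-\hat b_0)\big)\,\hat u(\hat b).$$

So $\Theta$ is $\|\#A\|_Y^{1/2}/h^0(Y,M)$ times the Fourier transform of the perfect pairing on $H^1$. It is bijective, and Plancherel's formula together with theorem 3.1(1) gives

$$\|\Theta f\|^2=\|\#A\|_Y\,\frac{h^1(Y,M)}{h^0(Y,M)\,h^0(Y,M^D)}\,\|f\|^2=\|f\|^2.\qquad\square$$

**Lemma 3.10.** For every $\sigma\in\mathcal F^K_X$, one has $\Theta z_\sigma=\sqrt{\delta(A)/\delta(A^D)}\;\hat z_\sigma$.

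*Proof.* Put $M=\sigma^*A$. It is fppf locally isomorphic to $A$, so $\delta(M)=\delta(A)$ and $\delta(M^D)=\delta(A^D)$. Fix $\hat b\in\hat P_\sigma(Y)$. By lemma 2.1,

$$\Theta z_\sigma(\hat b)=\|\#A\|_Y^{1/2}\int_{a\in P_\sigma(X)}\theta_{a,\hat b}\,\mathcal S(a).\tag{1}$$

For $\hat c\in\hat{\mathcal T}(\hat b)$, the integrand is

$$\theta_{a,\hat b}\,\mathcal S(a)=\exp_X(e+a\cup\hat\gamma,\ \hat c+a\cup\hat b)^{-1}\,[\hat c].$$

Adding a cocycle $\lambda\in Z^1(X,M)$ to $a$ multiplies it by $\exp_X(\lambda\cup o)^{-1}$, where

$$o=(\hat\gamma,-\hat b)\in Z^2(X,Y;M^D).$$

The fiber of $\hat P_\sigma(X)\to\hat P_\sigma(Y)$ over $\hat b$ consists of the pairs $(\hat a,\hat m)$ with $d(\hat a,\hat m)=-o$. It is therefore non-empty exactly when $[o]=0$. In that case it has $h^1(X,Y;M^D)$ isomorphism classes. It has no non-trivial automorphisms, since $H^0(X,Y;M^D)=0$.

Assume first that $P_\sigma(X)$ has an object $a$. If $[o]\ne0$, then $\hat z_\sigma(\hat b)=0$. By theorem 3.1(5), the integral (1) then sums a non-trivial character of $H^1(X,M)$, so it vanishes as well.

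If $[o]=0$, the integrand of (1) is constant, and

$$\Theta z_\sigma(\hat b)=\|\#A\|_Y^{1/2}\,\frac{h^1(X,M)}{h^0(X,M)}\,\theta_{a,\hat b}\,\mathcal S(a).$$

By lemma 3.8, each object $(\hat a,\hat m)$ of the fiber contributes

$$\hat m\,\hat{\mathcal S}(\hat a)=\hat m\,\theta_{a,\hat a}\mathcal S(a)=\theta_{a,\hat b}\mathcal S(a)$$

to $\hat z_\sigma(\hat b)$. Thus $\hat z_\sigma(\hat b)=h^1(X,Y;M^D)\,\theta_{a,\hat b}\mathcal S(a)$, and lemma 3.2 gives the claim.

Now assume that $P_\sigma(X)$ is empty, so that $z_\sigma=0$ and $[\gamma]\neq0$ in $H^2(X,M)$. We must show that $\hat z_\sigma=0$. For $b\in P_\sigma(Y)$ and $c\in\mathcal T(b)$,

$$\Theta^*\hat z_\sigma(b)=\|\#A\|_Y^{1/2}\int_{\hat a\in\hat P_\sigma(X)}\exp_X(e+\gamma\cup\hat a,\ c-b\cup\hat a)^{-1}\,[c].$$

Adding a cocycle $\hat\lambda$ to $\hat a$ multiplies the integrand by $\exp_X((\gamma,-b)\cup\hat\lambda)^{-1}$. The class of $(\gamma,-b)$ maps to $[\gamma]$, so it is non-zero. Hence the integral vanishes by theorem 3.1(5). Since $\Theta^*$ is injective, $\hat z_\sigma=0$. $\square$

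## 4. Constant gauge groups

From now on $F$ is totally imaginary and $\zeta:\mathbb Z/n\to\mu_n$ is an isomorphism over $F$. It extends to a homomorphism $\mathbb Z/n\to\mathbb G_m$ over $\mathcal O_F$. Through it, any $\omega\in Z^3(G,\mathbb Z/n)$ defines a theory as in section 3.1.

### 4.1. Boundaries

Constant duality data are those of [1]. They consist of a finite group $K$, a finite $n$-torsion $K$-module $A$ with dual $\hat A=\hom(A,\mathbb Z/n)$, normalized cocycles $\gamma\in Z^2(K,A)$ and $\hat\gamma\in Z^2(K,\hat A)$, and a normalized cochain $e\in C^3(K,\mathbb Z/n)$ with $de=\gamma\cup\hat\gamma$. Let $G$ and $\hat G$ be the corresponding extensions.

The map $\zeta$ induces homomorphisms $A\to\hat A^D$ and $\hat A\to A^D$, which are isomorphisms wherever $\#A$ is invertible. Let $G^\flat$ and $\hat G^\flat$ be the pushouts of $G$ and $\hat G$ along them.

Group cochains are Čech cochains for the cover $X\to BK$, and the comparison with fppf cohomology respects cup products. So both $(G,\hat G^\flat)$ and $(G^\flat,\hat G)$ come from duality data in the sense of definition 3.6. On $G$ and $\hat G$ one obtains the cocycles of [1]. The two sets of data agree over $Y$, so they give the same $\Theta$, which is the map of [1, Theorem 4.9]. Denote the four path integrals over $X$ by $\mathcal Z_G$, $\mathcal Z_{\hat G^\flat}$, $\mathcal Z_{G^\flat}$ and $\mathcal Z_{\hat G}$.

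**Corollary 4.1.** Put $q=\prod_{v\in X}\|\#A\|_v^{-1}$. Then

$$\Theta\mathcal Z_G=q^{-1/2}\mathcal Z_{\hat G^\flat},\qquad\Theta\mathcal Z_{G^\flat}=q^{1/2}\mathcal Z_{\hat G}.$$

In particular $\mathcal Z_G=\#A^{-[F:\mathbb Q]/2}\,\mathcal Z_{\hat G^\flat}$ for $X=\operatorname{spec}\mathcal O_F$.

*Proof.* Constant groups have $\delta=1$. So lemma 3.2 gives $\delta(A^D)=\delta(\hat A^D)=q$. Apply theorem 3.7. $\square$

**Theorem 4.2.** Consider constant duality data and a non-empty open $X_0\subseteq\operatorname{spec}\mathcal O_F$.

1. If $\#A$ is invertible on $X_0$, then $\Theta\mathcal Z_G=\mathcal Z_{\hat G}$ over $X_0$.
2. Otherwise there is a finite set $T_0$ of primes not dividing $\#A$ with the following property. For every finite set $T\supseteq T_0$ of such primes, $\Theta\mathcal Z_G$ is not a multiple of $\mathcal Z_{\hat G}$ over $X=X_0\setminus T$.

*Proof.* In the first case $q=1$ and $\hat G^\flat=\hat G$, so corollary 4.1 applies.

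In the second case $q>1$. By lemma 3.3, the four group schemes have only finitely many non-trivial torsors over $X_0$, and these remain non-trivial over $F$. By Chebotarev, each of them is non-trivial over $F_v$ for some $v\in X_0$ not dividing $\#A$. Let $T_0$ be a finite set containing such a prime for each torsor.

A torsor over $X$ that is trivial over $Y$ is unramified at $T$. So it extends to $X_0$ and is trivial. Hence, for each of the four group schemes, the fiber over the trivial boundary torsor has $\#G^{\#S-1}$ isomorphism classes, all lying over the trivial torsor on $X$. Since the cochains are normalized, each class contributes $[0]$. So all four path integrals take the non-zero value $\#G^{\#S-1}[0]$ at the trivial torsor.

Suppose that $\Theta\mathcal Z_G=t\,\mathcal Z_{\hat G}$. Corollary 4.1 and the injectivity of $\Theta$ give

$$q^{-1/2}\mathcal Z_{\hat G^\flat}=t\,\mathcal Z_{\hat G},\qquad\mathcal Z_G=t\,q^{-1/2}\mathcal Z_{G^\flat}.$$

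Evaluating at the trivial torsor yields $t=q^{-1/2}$ and $t=q^{1/2}$, a contradiction. $\square$

### 4.2. Class field towers

For the rest of the paper $X=\operatorname{spec}\mathcal O_F$. Fix a prime $p$. Let $\Pi_F$ be the Galois group of the maximal unramified pro-$p$ extension of $F$. For a pro-$p$ group, let $d(\cdot)$ be the minimal number of generators and $\Phi^\ell$ the $\ell$-th iterated Frattini subgroup. Cohomology in this section has coefficients $\mathbb F_p$ unless others are shown.

**Theorem 4.3.** Let $G$ and $G'$ be non-isomorphic finite $p$-groups, $n\ge1$, $\omega\in Z^3(G,\mathbb Z/n)$ and $\omega'\in Z^3(G',\mathbb Z/n)$. There are infinitely many totally imaginary fields $F\supseteq\mu_n$ such that $\mathcal Z^\omega(X)\ne\mathcal Z^{\omega'}(X)$ for every choice of $\zeta$.

*Proof.* Choose $\ell\ge1$ with $\Phi^\ell G=\Phi^\ell G'=1$. Lemma 4.5 below provides a finite $p$-group $\Lambda$ with the following property. For every finite $p$-group $H$ with $\Phi^\ell H=1$, there are infinitely many $F$ with

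$$\mathcal Z^\omega(X)=\frac{\#\hom(\Lambda\times H,G)}{\#G},\qquad\mathcal Z^{\omega'}(X)=\frac{\#\hom(\Lambda\times H,G')}{\#G'}.$$

It suffices to find one $H$ for which these numbers differ. Put

$$w_G(H)=\frac1{\#G}\sum_{\iota:H\hookrightarrow G}\#\hom\big(\Lambda,\operatorname{Cent}_G(\iota H)\big).$$

This is positive if and only if $H$ embeds in $G$. Sorting homomorphisms by their kernel on $H$ gives

$$\frac{\#\hom(\Lambda\times H,G)}{\#G}=\sum_{N\trianglelefteq H}w_G(H/N).$$

If the two numbers agreed for all $H$, induction on $\#H$ would give $w_G(H)=w_{G'}(H)$ for all $H$. Taking $H=G$ and $H=G'$, each group would embed in the other, so they would be isomorphic. $\square$

The next lemma adds one central extension to the class tower group and nothing else, up to a given depth.

**Lemma 4.4.** For $\ell\ge1$ and $d_0\geq 0$ there is a constant $R=R(p,\ell,d_0)$ with the following property. Let $F\supseteq\mu_p$ be totally imaginary, with $r_2\geq R$ complex places and $d(\Pi_F)\le d_0$. Let

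$$1\to N\to\tilde\Pi\to\Pi_F\to1$$

be a central extension with $\#N\in\{1,p\}$, such that $N$ injects into $\tilde\Pi/\Phi^\ell\tilde\Pi$. Then there are a cyclic extension $F'/F$ of degree $p$ and a surjection $\Pi_{F'}\to\tilde\Pi$ that lifts the natural map to $\Pi_F$ and has kernel contained in $\Phi^\ell\Pi_{F'}$.

*Proof.* Write $\Pi=\Pi_F$ and $d=d(\Pi)$. Put

$$\tilde Q=\tilde\Pi/\Phi^{\ell+1}\tilde\Pi,\qquad Q=\tilde Q/N=\Pi/\Phi^{\ell+1}\Pi.$$

The map $H^2(\Pi)\to H^2(X)$ is injective. Let $W\subseteq H^2(X)$ be the image of $H^2(Q)$. It contains the class $\varepsilon$ of $\tilde\Pi$, where $\varepsilon=0$ if $N=1$. The order of $Q$ is bounded in terms of $p$, $\ell$ and $d_0$. So we can choose $R$ such that $r_2>\dim W+2d+2$.

*Step 1: Frobenius classes.* The group $V=H^1(X,\mu_p)\subseteq F^\times/p$ is an extension of $\operatorname{cl}(F)[p]$ by $\mathcal O_F^\times/p$, so it has dimension $d+r_2$. Artin-Verdier duality and Kummer theory identify

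$$H^2(X)\simeq V^\vee\simeq\operatorname{gal}\big(F(\sqrt[p]{V})/F\big).$$

This group surjects onto $\Pi/\Phi\Pi$ with kernel of dimension $r_2$. For $v\nmid p$, let $[v]\in H^2(X)$ be the Frobenius of $v$. By Chebotarev, every element equals $[v]$ for infinitely many $v$.

For a finite set $T$ of primes not dividing $p$, there is the localization sequence

$$0\to H^1(X)\to H^1(X\setminus T)\to\mathbb F_p^T\to H^2(X)\to H^2(X\setminus T).\tag{2}$$

The map to $\mathbb F_p^T$ records ramification. The following map is dual to $V\to\prod_{v\in T}\mathcal O_v^\times/p$. So we can normalize the basis vector at $v$ so that it maps to $[v]$.

Each fiber of $H^2(X)\to\Pi/\Phi\Pi$ has $p^{r_2}$ elements. We can therefore choose up to $2d+2$ primes in succession, with prescribed Frobenius in $\Pi/\Phi\Pi$, whose classes are linearly independent modulo $W$.

*Step 2: a ramified lift.* If $N=1$, put $T_1=\emptyset$ and let $\rho$ be the projection to $\Pi$. Otherwise choose $d+1$ primes as in step 1 whose Frobenius elements generate $\Pi/\Phi\Pi$. Add one more prime to get a set $T_1$ with $\sum_{T_1}[v]=\varepsilon$. We claim that the projection to $\Pi$ has a lift

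$$\rho:\pi_1(X\setminus T_1)\to\tilde\Pi$$

that is ramified at every prime of $T_1$.

If $\varepsilon=0$, then $\tilde\Pi=\Pi\times N$. By (2) there is a character $\psi$ ramified exactly at $T_1$, and we take it as the second component of $\rho$. If $\varepsilon\ne0$, a lift exists because $\varepsilon$ vanishes on $X\setminus T_1$. By (2), $\varepsilon$ then lies in the span of the classes of the primes at which the lift ramifies. Every proper subset of $T_1$ is independent modulo $W$, and $0\neq\varepsilon\in W$. So the lift ramifies at all of $T_1$.

In each case the inertia groups at $T_1$ map onto $N$, and $\rho$ is surjective.

*Step 3: the field $F'$.* Choose $d+1$ further primes as in step 1 whose Frobenius elements under $\rho$ generate $\tilde\Pi/\Phi\tilde\Pi$. If $N=1$ or $\varepsilon\ne0$, this quotient is $\Pi/\Phi\Pi$. In the remaining case the field of $\psi$ ramifies outside $p$, so it is disjoint from $F(\sqrt[p]V)$, and the values of $\psi$ can be prescribed independently.

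Add one more prime to get a set $T_2$, disjoint from $T_1$, with $\sum_{T_2}[v]=-\varepsilon$. Put $T=T_1\cup T_2$. By construction,

$$\sum_{v\in T}x_v[v]\in W\iff x\text{ is constant on }T_1\text{ and on }T_2,\tag{3}$$

and in that case the sum is a multiple of $\varepsilon$.

Since $\sum_T[v]=0$, there is a character $\chi\in H^1(X\setminus T)$ ramified at all of $T$. Let $F'$ be its field. Let $\Gamma$ be the Galois group of the maximal pro-$p$ extension of $F$ that is unramified outside $T$ and has ramification indices dividing $p$. The character $\chi$ is injective on the inertia groups of $\Gamma$, so its kernel is $\Pi_{F'}$. The map

$$\phi=(\rho,\chi):\Gamma\to\tilde\Pi\times\mathbb Z/p$$

is surjective, because inertia at $T_2$ maps onto the second factor.

By (2) and (3), $\dim H^1(\Gamma)$ equals $d+2$ if $N\ne1$ and $\varepsilon=0$, and $d+1$ otherwise. These are also the values of $d(\tilde\Pi\times\mathbb Z/p)$. So every $\mathbb F_p$-valued character of $\Gamma$ factors through $\phi$.

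It remains to prove that $\ker\phi\subseteq\Phi^{\ell+1}\Gamma$. Indeed $\Phi\Gamma\subseteq\Pi_{F'}$, so $\Phi^{\ell+1}\Gamma\subseteq\Phi^\ell\Pi_{F'}$, and the restriction of $\rho$ to $\Pi_{F'}$ is then the required surjection.

*Step 4: there are no further extensions.* Suppose that $\ker\phi\not\subseteq\Phi^{\ell+1}\Gamma$. Then there is a central extension $E$ of $\tilde Q\times\mathbb Z/p$ by a group $C$ of order $p$, with $\Phi^{\ell+1}E=1$, and a surjection $f:\Gamma\to E$ lifting the given map.

For $v\in T_2$, the image of inertia in $E$ is generated by an element $t_v$ of order $p$ lying over the generator of $\mathbb Z/p$. The commutator $g\mapsto[t_v,g]$ is a homomorphism $E\to C$. It is independent of $v$, since the $t_v$ differ by elements of $C$.

This homomorphism kills $C$ and $t_v$. It also kills the Frobenius lifts at every $v\in T_2$, because the norm of $v$ is $1$ modulo $p$. These elements generate $E$, so $t_v$ is central. Hence $E=E_1\times\mathbb Z/p$, where $E_1$ is a central extension of $\tilde Q$ by $C$.

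If $N\neq1$, apply the same argument to $\Gamma\to E_1$ and the primes of $T_1$, whose Frobenius elements generate $Q$. It gives a central subgroup of $E_1$ that maps isomorphically onto $N$. Let $E_0$ be the quotient by this subgroup. If $N=1$, put $E_0=E_1$. In both cases $E_0$ is a central extension of $Q$ by $C$, and

$$E=(E_0\times_Q\tilde Q)\times\mathbb Z/p.$$

The class $\alpha\in H^2(Q)$ of $E_0$ vanishes on $X\setminus T$, since $\Gamma\to Q$ lifts to $E_0$. By (2) and (3), its image in $H^2(X)$ is a multiple of $\varepsilon$. As $H^2(\Pi)\to H^2(X)$ is injective, $\alpha$ vanishes on $\tilde\Pi$.

Therefore $\tilde\Pi\times\mathbb Z/p\to\tilde Q\times\mathbb Z/p$ lifts to $E$. The composite of this lift with $\phi$ differs from $f$ by a character $\Gamma\to C$, and that character factors through $\phi$. So $f$ factors through $\phi$. Since $\Phi^{\ell+1}E=1$, it even factors through $\tilde Q\times\mathbb Z/p$. This contradicts the surjectivity of $f$. $\square$

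**Lemma 4.5.** Fix $n$, $\ell\ge1$ and $k\ge1$. There is a finite $p$-group $\Lambda$ with the following property. For every finite $p$-group $H$ with $\Phi^\ell H=1$, there are infinitely many totally imaginary fields $F\supseteq\mu_n$ such that

$$\mathcal Z^\omega(X)=\frac{\#\hom(\Lambda\times H,G)}{\#G}$$

for all $p$-groups $G$ with $\Phi^\ell G=1$ and $\#G\le p^k$, all $\omega\in Z^3(G,\mathbb Z/n)$, and all $\zeta$.

*Proof.* Put $F_m=\mathbb Q(\mu_{np^m})$ for $m\ge2$. The extensions $F_{m+1}/F_m$ are totally ramified above $p$, so the maps $\Pi_{F_{m+1}}\to\Pi_{F_m}$ are surjective. By Ferrero and Washington [19], the Iwasawa $\mu$-invariant of this tower vanishes. Equivalently, $d(\Pi_{F_m})$ is bounded. So the finite groups $\Pi_{F_m}/\Phi^\ell$ have bounded order and stabilize to a group $\Lambda$.

Choose central extensions $H=H_r\to\dots\to H_0=1$ with kernels of order $p$. Take $m$ so large that the groups have stabilized and $F_m$ has at least $R(p,\ell,d(\Lambda)+r)$ complex places. Put $L_0=F_m$.

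Suppose that $L_i\supseteq F_m$ satisfies $\Pi_{L_i}/\Phi^\ell\simeq\Lambda\times H_i$. The central extension

$$\tilde\Pi=\Pi_{L_i}\times_{H_i}H_{i+1}$$

surjects onto $\Lambda\times H_{i+1}$. Comparing orders gives $\tilde\Pi/\Phi^\ell\simeq\Lambda\times H_{i+1}$. So lemma 4.4 applies and yields a field $L_{i+1}$ with $\Pi_{L_{i+1}}/\Phi^\ell\simeq\Lambda\times H_{i+1}$.

Starting from $L_r$, apply lemma 4.4 another $k$ times with $N=1$. This gives an extension $F/L_r$ of degree $p^k$ for which the natural map

$$\Pi_F/\Phi^\ell\to\Pi_{L_r}/\Phi^\ell\simeq\Lambda\times H$$

is an isomorphism. Every $G$-torsor $\tau$ over $X$ is therefore pulled back from the ring of integers of $L_r$, and so is $\zeta$. Pullback multiplies invariants by the degree $p^k$, and $\#G$ kills the class of $\omega$. Thus $\operatorname{inv}_X\omega(\tau)=0$ for all $\tau$, which gives the formula. Letting $m$ grow produces infinitely many fields. $\square$

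### 4.3. Examples

Take $n=2$, $A=\mathbb Z/2$, $K=(\mathbb Z/2)^2$, $\hat\gamma=0$ and $e=0$. Then $\omega=0$ and $\hat G=(\mathbb Z/2)^3$, whereas $\hat G^\flat=\mu_2\times K$. A $K$-torsor over $X$ is a pair $x,y\in H^1(X,\mathbb Z/2)$. We write $\gamma(x,y)\in H^2(X,\mathbb Z/2)$ for the pullback of $\gamma$.

**Example 4.6.** For $\gamma(x,y)=x^2+xy+y^2$, the group $G$ is $Q_8$. For every totally imaginary $F$, corollary 4.1 gives

$$\#\hom(\pi_1X,Q_8)=2^{-[F:\mathbb Q]/2}\sum_{x,y\in H^1(X,\mathbb Z/2)}\ \sum_{z\in H^1(X,\mu_2)}\exp\big(2\pi i\operatorname{inv}_X(\gamma(x,y)\cup z)\big).$$

No symmetry of the linking form is needed. The counterexamples in [1] compare the left side with the sum over $z\in H^1(X,\mathbb Z/2)$ instead.

For $\gamma(x,y)=xy+y^2$, the group $G$ is the dihedral group of order $8$. The computations reported in [1, Remark 4.15], for imaginary quadratic fields of odd discriminant, suggest that the constant duality holds in this case.

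**Lemma 4.7.** Let $F$ be imaginary quadratic and take the dihedral data. If $F(i)/F$ is ramified, in particular if $F$ has odd discriminant, then $\mathcal Z_G=\mathcal Z_{\hat G}$. For $F=\mathbb Q(\sqrt{-5})$, one has $\mathcal Z_G=3/4$ and $\mathcal Z_{\hat G}=1$.

*Proof.* Put $U=H^1(X,\mathbb Z/2)$. After replacing $x$ by $x+y$, the cocycle is $xy$. Counting lifts to $G$, and summing over the third coordinate for $\hat G$, gives

$$\mathcal Z_G=\frac{\#U}8\,\#\{(x,y):xy=0\},\qquad\mathcal Z_{\hat G}=\frac{\#U}8\,\#\{(x,y):xy\cup U=0\}.$$

By Artin-Verdier duality, a class $u\in H^2(X,\mathbb Z/2)$ is a linear form on $V=H^1(X,\mu_2)$. The subspace $U\subseteq V$ has codimension one.

Let $\beta$ be the Bockstein of $0\to\mathbb Z/2\to\mathbb Z/4\to\mathbb Z/2\to0$. The Cartier dual sequence has a connecting map that sends $-1\in\mu_2(X)$ to $-1\in V$. So $u(-1)=0$ if and only if $\beta(u)=0$, as in [1, Lemma 4.19].

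Suppose that $F(i)/F$ is ramified. Then $V=U\oplus\langle-1\rangle$. If $xy\cup U=0$, then

$$\beta(xy)=x^2y+xy^2=xy\cup(x+y)=0.$$

So $xy$ vanishes on all of $V$, and $xy=0$. The two counts therefore agree.

The field $\mathbb Q(\sqrt{-5})$ has class number two and Hilbert class field $F(i)$. So $U=\{0,x\}$, where $x$ corresponds to $-1\in V$. The character $x$ does not lift to $\mathbb Z/4$, so $x^2=\beta(x)\neq0$. But $\beta(x^2)=0$, so $x^2\cup U=0$. The two counts are $3$ and $4$. $\square$

By theorem 4.3, the dihedral duality also fails for infinitely many totally imaginary fields. By corollary 4.1, its flat version holds for all of them.
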